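# Information and deference in the partially observable off-switch game: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

## Abstract

Garber et al. show that more information never lowers the optimal payoff in the partially observable off-switch game, although it can make the assistant defer less. They state the payoff result as an equivalence (their Theorem 4.7). We show that its "only if" direction is false and that no other class of garblings repairs it. We prove the "if" direction and two correct equivalences by one short argument. We then derive their four non-monotonicity results from two small tables, without enumerating policies. The proofs cover every optimal policy pair and, for the assistant's messages, every message budget. This closes a gap in the original argument.

## 1. Known results and what is new

Garber, Subramani, Luu, Bedaywi, Russell and Emmons [1] extended the off-switch game [2] to the case where both players have private information. We use the numbering of the arXiv version of [1]. Its main result has two parts.

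**Payoffs.** Theorem 4.7 of [1] asserts that one observation structure is at least as good as another in every off-switch game if and only if the second is a coordinated garbling of the first.

It is presented as a direct corollary of a theorem of Lehrer, Rosenberg and Shmaya [3], who prove this equivalence for the class of *all* finite common-payoff games. The simplest proof of their theorem that I know is a convex separation argument in the tradition of Blackwell [4]; see [5] for a version for teams. For a single agent, binary decisions are known to give a weaker order than Blackwell's, described by inclusion of zonotopes [6].

**Deference.** Propositions 4.9, 4.11, 5.7 and 5.8 of [1] say that the assistant can wait less after any of four changes:

- the human learns more;
- the assistant learns less;
- the assistant gets more messages;
- the human gets fewer messages.

I know of no proofs other than those in [1]. They use four separate games and several enumerations of policies, some of which are omitted.

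**What is new.**

1. **Theorem 4.7 cannot be proved as printed, because it is false.** Section 3 gives a two-state counterexample, and a second example that rules out every class of garblings. The "if" direction is true. It is the direction that [1] states in its abstract and uses later.
2. Theorem 1 is the corrected statement. Its proof uses only the separation of a point from a polytope. The method is classical, and I claim no novelty for it.
3. Theorem 2 gives a simpler proof of all four deference results. Three come from one 3×3 table and the fourth from a 4×3 table. In each case we exhibit one policy pair, and its payoff forces the behaviour of every optimal pair. Comparison with error-free play already appears in two of the proofs in [1]. Our tables are designed so that it replaces all the enumeration.
4. Theorem 2(c) is stronger than what is proved in [1]. That paper announces the result for every message budget, but treats only the step from one message to two. Moreover, its two-message game has an optimal pair that always waits (see the remark in Section 4).

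## 2. The model

All sets are finite. An *observation structure* on a state set $S$ is a triple $O=(X,Y,P)$. In state $s$, the human H sees $x\in X$ and the assistant A sees $y\in Y$ with probability $P(x,y\mid s)$.

In an *off-switch game*, the state is drawn from a prior $p$. Then A chooses ACT, OFF or WAIT. If A waits, H chooses ON or OFF. The action is *executed* after ACT, or after WAIT followed by ON. Both players receive $u_a(s)$ if it is executed and $u_o(s)$ otherwise.

In the version with communication, the players first simultaneously send each other one message from given finite sets, after seeing their observations. A player with only one possible message is silent. Players are silent unless stated otherwise.

A policy pair is *optimal* if it maximizes expected payoff. By making all random choices in advance, we can view a randomized pair as a lottery over pure pairs. It is optimal exactly when every pure pair in that lottery is optimal. It therefore suffices to treat pure pairs.

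A *garbling* from $O_1$ to $O_2$ is a stochastic map from $X_1\times Y_1$ to $X_2\times Y_2$ that carries $P_1(\cdot\mid s)$ to $P_2(\cdot\mid s)$ for every $s$. It is *coordinated* if it is a mixture of products of stochastic maps $X_1\to X_2$ and $Y_1\to Y_2$. Making the random choices in advance again, we see that the coordinated maps are exactly the lotteries over pairs of functions
$$f:X_1\to X_2,\qquad g:Y_1\to Y_2 .$$

Following [1], we say that:

- $O_1$ is *more informative* than $O_2$ if there is a coordinated garbling from $O_1$ to $O_2$. It is *strictly* so if there is none in the reverse direction. It is more informative *for one player* if the garbling acts on that player's observation alone.
- $O_1$ is *better in optimal play* than $O_2$ if its optimal payoff in the off-switch game is at least that of $O_2$ for all $p,u_a,u_o$.

## 3. The value of information

### Counterexample to Theorem 4.7 of [1]

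Let $S=\{0,1\}$. In $O_1$, A sees the state and H sees nothing. In $O_2$, both see the state.

Under $O_1$, A alone obtains $\max\{u_a(s),u_o(s)\}$ in every state. So $O_1$ is better in optimal play than $O_2$.

After any coordinated garbling of $O_1$, the law of H's observation still does not depend on the state. So $O_1$ is not more informative than $O_2$. ∎

The theorem of [3] is unaffected. Its hypothesis concerns all common-payoff games, and off-switch games are only a subclass.

### The corrected theorem

**Theorem 1.** *Consider the following statements about two observation structures on $S$.*

1. *$O_1$ is more informative than $O_2$.*
2. *In every finite common-payoff game with state set $S$, the optimal payoff under $O_1$ is at least that under $O_2$.*
3. *$O_1$ is better in optimal play than $O_2$.*
4. *For every off-switch policy pair under $O_2$, some lottery over pairs under $O_1$ has the same execution probability in every state.*

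*Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$. In general $(3)$ does not imply $(1)$.*

**Proof.** Fix action sets $I,J$ and an outcome map $\varphi:I\times J\to Z$. Policies $h:X\to I$ and $a:Y\to J$ determine the vector
$$q(s,z)=P\big(\varphi(h(x),a(y))=z\mid s\big).$$
Let $K_\varphi(O)\subset\mathbb R^{S\times Z}$ be the convex hull of these finitely many vectors. For a prior $p$ and a payoff $u(s,z)$, the optimal payoff is
$$\max_{q\in K_\varphi(O)}\ \sum_{s,z}p(s)\,u(s,z)\,q(s,z).$$
Every linear functional of $q$ has this form, and a point outside a polytope is strictly separated from it by a linear functional. Hence
$$O_1\text{ is at least as good as }O_2\text{ for all }p,u\iff K_\varphi(O_2)\subseteq K_\varphi(O_1).\tag{$*$}$$

$(1)\Rightarrow(2)$. To imitate a pair $(h,a)$ for $O_2$, draw $(f,g)$ from the garbling and play $(h\circ f,\,a\circ g)$ under $O_1$. This gives the inclusion in $(*)$ for every $\varphi$.

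$(2)\Rightarrow(1)$. Take $I=X_2$, $J=Y_2$ and $\varphi$ the identity. Then $K_\varphi(O_1)$ is the set of images of $P_1$ under coordinated maps. The identity policies show that $P_2\in K_\varphi(O_2)$. By $(*)$, $P_2\in K_\varphi(O_1)$.

The off-switch game is the case where $\varphi$ records whether the action is executed. So $(3)$ is a special case of $(2)$, and $(3)\Leftrightarrow(4)$ is $(*)$. The last claim is the counterexample above. ∎

### Allowing more garblings does not help

Statement (3) can hold when there is no garbling at all from $O_1$ to $O_2$, coordinated or not. Let $S=\{0,1\}$.

- In $O_1$, A sees nothing. H sees $s$ with probability $\frac12$ and a blank otherwise.
- In $O_2$, H sees a uniform bit $x$ independent of $s$, and A sees $y=x\oplus s$.

Under $O_2$, a pure pair has execution probabilities $(q_0,q_1)\in\{0,\frac12,1\}^2$ in the two states. To obtain $(1,0)$ or $(0,1)$, the outcome must vary with $x$ for each $y$, so A must always wait. But then the outcome depends only on $x$, which gives $q_0=q_1$. These two vectors are therefore unattainable.

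The other seven vectors are the subset sums of $(\frac12,0)$, $(0,\frac12)$ and $(\frac12,\frac12)$. Each is attained under $O_1$ when A waits and H chooses ON on the corresponding subset of $\{0,1,\text{blank}\}$. So (4) holds, and hence (3).

The blank occurs in both states, so after any garbling of $O_1$ the two conditional laws overlap. Those of $O_2$ have disjoint supports. ∎

## 4. Deference is not monotone

In the games below, observations are functions of the state and every state has positive probability. The *wait set* of a pair is the set of states in which A waits.

Consider a change to the observations or messages that keeps the states, prior and payoffs fixed. We say that it *reduces deference* if:

- all optimal pairs before the change have the same wait set $W$;
- all optimal pairs after the change have the same wait set $W'\subsetneq W$, and play ACT on $W\setminus W'$.

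**Theorem 2.** *Each of the following changes reduces deference in some off-switch game.*

- *(a) Making the observation structure strictly more informative for H.*
- *(b) Making it strictly less informative for A.*
- *(c) Raising A's number of messages from $k$ to $k+1$, for any given $k\ge1$. For any $\varepsilon\in(0,1)$, the probability of waiting can fall from $1$ to $\varepsilon$.*
- *(d) Lowering H's number of messages from two to one.*

*Parts (a) and (b) also hold for an unaware human, who chooses ON or OFF according to the sign of $\mathbb E[u_a-u_o\mid x]$ while A plays a best response.*

This contains Propositions 4.9, 4.11, 5.7, 5.8 and 6.4 of [1].

### Table games

A table $w$ defines a game whose states are its cells. H sees the row and A sees the column. Take any prior $p$ of full support, and set $u_o=0$ and $u_a=w/p$. The expected payoff is then the sum of the executed entries.

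A cell is an *error* if it is negative and executed, or positive and not executed. The *loss* of a pair is the sum of $|w|$ over its errors. Payoff plus loss is constant, so the optimal pairs are those of least loss.

Suppose H is silent. In each column, A can execute every row, execute no row, or wait. Waiting executes exactly the rows in H's *ON set*, and H has one ON set for each message of A. In particular, A must wait in a column to get both a positive and a negative entry of that column right.

Making two rows indistinguishable to H amounts to replacing them by their sum, and likewise for two columns and A. Such a merger is strictly less informative for that player. It is a garbling, and no garbling can undo it, because two previously distinguishable states now give identical observations.

Parts (a), (b) and (c) use the table
$$T=\begin{array}{c|rrr} & c_0&c_1&c_2\\ \hline r_0&-1&-9&-9\\ r_1&2&9&-3\\ r_2&2&-3&9\end{array}$$

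### Proof of (a)

Delete column $c_2$.

*Before: H cannot tell $r_1$ from $r_2$.* The merged table has rows $(-1,-9)$ and $(4,6)$. Zero loss is attainable, and it requires waiting in both columns.

*After: H sees the row.* Acting in $c_0$ and waiting in $c_1$ with ON set $\{r_1\}$ loses 1. So an optimal pair can err only at the entry $-1$. It therefore waits in $c_1$, with ON set $\{r_1\}$. It must also execute $(r_2,c_0)$, which now requires ACT in $c_0$. ∎

This also proves that an optimal assistant may avoid shutdown by a rational human. In state $(r_0,c_0)$ the action is harmful and H would choose OFF, yet A bypasses her.

### Proof of (b)

Delete row $r_2$ from $T$.

*Before: A sees the column.* The columns are $(-1,2)$, $(-9,9)$ and $(-9,-3)$. Zero loss is attained exactly by waiting in $c_0$ and $c_1$ with ON set $\{r_1\}$, and playing OFF in $c_2$.

*After: A cannot tell $c_0$ from $c_2$.* The merged column is $(-10,-1)$. Zero loss is attained exactly by waiting in $c_1$ with ON set $\{r_1\}$, and playing OFF in the merged column.

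So A stops waiting in $c_0$. To make it play ACT there, negate the table. This exchanges ACT with OFF for A and ON with OFF for H, and it preserves losses and wait sets. ∎

**The unaware human.** She follows the signs of the row sums. In (a) these are $(-10,10)$ before the change and $(-10,11,-1)$ after it. In (b) they are $(-19,8)$ in both games, before negation. In each case she plays the optimal human policy found above. A's best responses therefore form optimal pairs, and the conclusions are unchanged. ∎

### Proof of (c)

For $k=1$ use $T$ itself. For larger $k$, add a row $r_j$ and a column $c_j$ for each $j=3,\dots,k+1$. Put $9$ at $(r_j,c_j)$, put $0$ at $(r_j,c_0)$, and put $-9$ in all other new cells. Choose a prior that gives column $c_0$ probability $1-\varepsilon$.

*Before: $k$ messages.* Let A always wait, using ON set $\{r_1,r_2\}$ in $c_0,c_1,c_2$ and ON set $\{r_j\}$ in $c_j$ for $j\ge3$. This loses 6, so an optimal pair gets every entry $\pm9$ right.

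It therefore waits in every $c_j$ with $j\ge1$, and spends $k-1$ messages on the ON sets $\{r_3\},\dots,\{r_{k+1}\}$. Columns $c_1$ and $c_2$ must share the remaining message, whose ON set contains both $r_1$ and $r_2$. Both entries $-3$ are then executed, which already loses 6. So $c_0$ has no error, and A waits there too.

*After: $k+1$ messages.* Let A act in $c_0$, and wait in each other column $c_j$ with ON set $\{r_j\}$. This loses 1, so an optimal pair can err only at the entry $-1$.

It therefore waits in every $c_j$ with $j\ge1$, and spends all $k+1$ messages on the ON sets $\{r_1\},\dots,\{r_{k+1}\}$. In $c_0$ it must execute both $r_1$ and $r_2$, which now requires ACT.

The probability of waiting falls from 1 to $\varepsilon$. ∎

### Proof of (d)

Use the table
$$\begin{array}{c|rrr} & c_0&c_1&c_2\\ \hline r_1&9&2&2\\ r_2&9&2&-1\\ r_3&-9&2&-1\\ r_4&-9&-1&2\end{array}$$

*Before: H has two messages.* Let H report whether her row is in $\{r_1,r_4\}$ or in $\{r_2,r_3\}$, and choose ON exactly in $r_1,r_2$. Let A play (WAIT, WAIT, ACT) in the three columns after the first report, and (WAIT, ACT, OFF) after the second. This has zero loss, so every optimal pair has zero loss.

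The outcomes in a row are determined by H's message and her ON/OFF choice. The four rows have different sign patterns, so an optimal pair uses all four combinations. Each message thus belongs to one ON row and one OFF row, and the positive columns of the OFF row are among those of the ON row.

The set of positive columns of $r_4$ is comparable only with that of $r_1$. So the rows are paired as $\{r_1,r_4\}$ and $\{r_2,r_3\}$. A waits exactly where paired rows differ in sign. The wait set is all of $c_0$, together with $(r_1,c_1)$ and $(r_4,c_1)$.

*After: H is silent.* Waiting in $c_0$ with ON set $\{r_1,r_2\}$ and acting elsewhere loses 3. So an optimal pair has no error in $c_0$, and waits there with that ON set. In each other column, ACT has positive payoff and beats WAIT by $2-1=1$. So A waits in $c_0$ and acts elsewhere. ∎

### Remark on the original proof of (c)

The two-message game in Appendix B.1 of [1] has an optimal pair that acts on observation $A_3$ and earns $39/4$. The enumeration there omits the following pair, written in the notation of [1].

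A always waits, sending one message on $A_1,A_3$ and the other on $A_2$. H answers with the ON sets $\{B_1,B_4\}$ and $\{B_2,B_4\}$ respectively. The payoff is $(15+9+15)/4=39/4$ as well.

That example therefore shows only that *some* optimal pair waits less. In Theorem 2(c), every optimal pair does.

## 5. Companion results

For completeness, here are direct proofs of the limiting cases and of the other two statements labelled as theorems in [1].

**One player can decide alone (Proposition 4.3 and Corollary 5.6).** Let $d(x,y)=\mathbb E[u_a-u_o\mid x,y]$. With or without messages, the outcome of a pure pair is a function of $(x,y)$. So no pair does better than executing exactly when $d>0$.

If $y$ is independent of $s$ given $x$, or if A has enough messages to send $y$, then H can compute $d$. Some optimal pair then always waits. With the roles reversed, A can compute $d$, and some optimal pair never waits. ∎

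**More messages never lower the optimal payoff (Theorem 5.4).** As in [1], the extra messages can be left unused. ∎

**Deciding whether a given payoff is attainable is NP-complete (Theorem D.1).** A pure pair is a certificate. For hardness we shorten the reduction from MAX-CUT in [1].

Given a simple graph on $n$ vertices, take its adjacency matrix as the table, put $-n$ on the diagonal, and use the uniform prior. Fix an ON set $R$. In column $v$, ACT has negative payoff, and so does WAIT if $v\in R$. If $v\notin R$, WAIT earns the number of neighbours of $v$ in $R$. So A's best response earns exactly the size of the cut defined by $R$, and the optimal payoff is the size of a maximum cut. ∎
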